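# Dual Control of Large Networks and Stochastic Delay Differential Equations of Mean-Field Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the optimal cost in the Bayesian adaptive control of $N$ stochastic delay equations coupled through an unknown $N\times N$ random matrix. The controller observes all agents and may use any strategy to learn the matrix. The noise coefficients are controlled, and no convexity is assumed. The limit is the value of a fully observed problem for one delay equation of mean-field type, whose memory kernels record what has been learned. It depends on the prior only through its covariance, and it is approached by strategies in which every agent uses only its own observations. For bounded control domains we obtain an algebraic rate. In the linear-quadratic case, the limit is the least average cost of a linear controller for one agent with a random scalar gain. We also prove a maximum principle in integral form for the limit problem.

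*Mathematics Subject Classification (2020):* Primary 49N80; secondary 93E35, 93E11, 93E20, 60K35.

*Keywords and phrases:* Dual control, mean-field control, stochastic delay equations, random interactions, stochastic maximum principle.

## 1 Introduction

We consider the optimal control of a large network of stochastic delay differential equations (SDDEs) whose couplings are hidden from the controller. Fix a horizon $T>0$, a delay $d>0$ and an initial path $x_0:[-d,0]\to\mathbb R^n$. The problem is to minimize the expectation of

$$
\mathcal C_N=\frac1N\sum_{i=1}^N\Big(\int_0^T l(t,\mathbf x^i(t),\bar{\mathbf x}(t),u^i(t))\,dt+g(\mathbf x^i(T),\bar{\mathbf x}(T))\Big)\tag{1.1}
$$

subject to

$$
\begin{cases}
dx^i=b(t,\mathbf x^i,\bar{\mathbf x},u^i)\,dt+\sigma(t,\mathbf x^i,\bar{\mathbf x},u^i)\,dB^i+\rho(t,u^i)\,dY^i,\\
dY^i=\sum_{j=1}^N\Theta_{ij}f(\mathbf x^j)\,dt+dW^i,\\
x^i=x_0\text{ on }[-d,0],\qquad Y^i(0)=0.
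\end{cases}\tag{1.2}
$$

We write $\mathbf x^i(t)=(x^i(t+\theta))_{\theta\in[-d,0]}$ and $\bar{\mathbf x}=N^{-1}\sum_i\mathbf x^i$. The Brownian motions $B^i$ in $\mathbb R^w$, $w\ge0$, and $W^i$ in $\mathbb R$ are independent. The controls take values in a set $U_{\rm ad}$ that need not be convex. The matrix $\Theta$ is random. Its off-diagonal entries are centered with variance $1/N$, and $\Theta_{ij}$ and $\Theta_{ji}$ have correlation $\gamma\in[-1,1]$. The controller observes all $B^i$ and $Y^i$, hence all states, but not $\Theta$. Let $V_N$ be the infimum of $\mathbb E[\mathcal C_N]$.

One example is the random neural network

$$
dx^i(t)=\Big(-x^i(t)+u^i(t)+\sum_j\Theta_{ij}\tanh x^j(t-d)\Big)dt+dW^i(t).
$$

Another is the adaptive regulator $dx=(\Theta x+u)\,dt+dW$ with quadratic cost.

Our aim is to compute $\lim V_N$. We show that it is the value $V$ of the following problem: Minimize

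$$
J(u)=\mathbb E\Big[\int_0^T l(t,\mathbf x(t),\mathbb E[\mathbf x(t)],u(t))\,dt+g(\mathbf x(T),\mathbb E[\mathbf x(T)])\Big]\tag{1.3}
$$

subject to $x=x_0$ on $[-d,0]$ and

$$
\begin{cases}
dx=b(t,\mathbf x,\mathbb E[\mathbf x],u)\,dt+\sigma(t,\mathbf x,\mathbb E[\mathbf x],u)\,dB+\rho(t,u)\,(G\,dt+dI),\\
G(t)=\int_0^t h(t,s)\,dI(s)+\gamma\int_0^t r(t,s)\psi(s)\,ds,\\
\psi(t)=\phi(t)-\int_0^t h(t,s)\psi(s)\,ds,\qquad \phi(t)=f(\mathbf x(t)),\\
h(t,s)=\mathbb E[\phi(t)\psi(s)],\qquad r(t,s)=\partial_s\mathbb E[\phi(t)I(s)].
\end{cases}\tag{1.4}
$$

Here $(B,I)$ is a Brownian motion in $\mathbb R^{w+1}$. This problem has a single agent and no unknown parameter. Our main result, Theorem 4.4, states that $V_N\to V$, with

$$
|V_N-V|\le C(\log N/N)^{1/6}
$$

if $U_{\rm ad}$ is bounded. It also shows that agents who never communicate, and never estimate $\Theta$, can asymptotically match the best centralized Bayesian controller. Theorem 5.1 evaluates $V$ in the linear-quadratic case, and Theorem 6.2 is a necessary optimality condition for (1.3)–(1.4).

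Problem (1.1)–(1.2) is a dual control problem in the sense of Feldbaum [16]: the control steers the system and also determines what is learned about it. Its Bellman equation is posed on the space of posteriors and is generally regarded as intractable, so much of the literature concerns approximations, see [3, 20]. Carruth, Eggl, Fefferman and Rowley [12] study the scalar equation $dx=(ax+u)\,dt+dW$ with unknown $a$ on a fixed horizon, under a regularity assumption on the Bellman equation. Rantzer [28] solves a minimax version explicitly for a class of fully actuated linear systems. We know of no earlier identification of the limiting Bayes-optimal cost for a nonlinear system in which the number of unknown parameters grows with the dimension.

For equations of mean-field type, Peng's maximum principle [27] was established in [9], see also [30] for common noise. Guatteri, Masiero and Wessels [18] proved it for SDDEs with distributed delay whose coefficients depend on the expected trajectory. Their equation is the starting point of this paper and corresponds to $\rho=0$ in (1.4). The convergence of $N$-agent problems to mean-field control problems is proved in [21, 15], and sharp rates are obtained in [25]. In these works the interaction is known and each pair contributes at order $1/N$. Bayraktar and Kara [4] allow a common hidden state of fixed dimension. In our setting there are of order $N^2$ hidden couplings of size $N^{-1/2}$. They produce memory in the limit even if (1.2) has no delay.

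Uncontrolled systems with such couplings are the subject of dynamical mean-field theory, see [29] and the rigorous results of Ben Arous and Guionnet [5, 6]. Universality in the law of the couplings and quantitative estimates are proved in [14, 13, 1]. The dynamics in these papers is prescribed and regular. Here the feedback is an arbitrary measurable function of all observed paths and may change with $N$. Urbani [31] studies control problems with disordered costs by methods of statistical physics, but the disorder is known to the controller there.

Our proof has two main steps. First, we approximate the posterior mean of $\Theta$ by an explicit stochastic integral, with an error of order $N^{-1/2}$ in Hilbert–Schmidt norm, uniformly over strategies (Proposition 3.3). The integrand is a regularized Gram–Schmidt transform of the outputs, reminiscent of Bolthausen's conditioning argument [7]. Non-Gaussian priors are handled by approximate integration by parts, as in [11]. Second, we condition on an event on which the cost is low and finitely many empirical averages are almost constant. The conditioning adds only a small Föllmer drift [17], and a randomly chosen agent then almost solves (1.4). This combines the decomposition into low-complexity pieces of [2] with the entropy method of [10], and it needs no relaxed controls.

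The results have some limitations. The horizon is fixed as $N\to\infty$, the noise coefficients are bounded, and $f$ does not depend directly on the control. We do not claim that the exponent $1/6$ is optimal. Our maximum principle is an integral condition, and we do not derive a pointwise inequality with a second order adjoint state.

Section 2 contains the assumptions and a Hilbert space formulation of (1.4). Section 3 treats the filter, and Section 4 proves the convergence of the optimal costs. The linear-quadratic case and the maximum principle follow in Sections 5 and 6. Two auxiliary estimates are proved in Appendix A.

## 2 Preliminaries

### 2.1 Notation

- We fix a probability measure $\nu$ on $[-d,0]$ with an atom at $0$ and set $H=L^2([-d,0],\nu;\mathbb R^n)$. Further atoms allow pointwise delays. The norms of $H$, of the control space and of Euclidean spaces are written $|\cdot|$.
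- In a Hilbert space, $a\otimes a'$ is the operator $c\mapsto\langle a',c\rangle a$. The operator and Hilbert–Schmidt norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_2$. We set $A^\sharp=A+\gamma A^*$.
- $E_N$ is $\mathbb R^N$ with the inner product $\langle a,a'\rangle_N=N^{-1}\sum_i a^ia'^i$. On $E_N$, the operator $a\otimes a'$ has entries $a^ia'^j/N$, and $\|A\|_2^2=\sum_{i,j}A_{ij}^2$. We also write $\|a\|_N^2=N^{-1}\sum_i|a^i|^2$ for vector-valued $a^i$.
- For random variables, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$.
- Constants may change from line to line. They never depend on $N$, and further dependencies are indicated where they matter.

### 2.2 Assumptions

The following three assumptions are in force from now on.

**Assumption 2.1.** The set $U_{\rm ad}$ is a nonempty Borel subset of a separable Banach space $U$. The functions $b,\sigma,\rho$ are Borel and continuous in $u$. The functions $b,\sigma$ are Lipschitz in $(\mathbf x,\mathbf y)\in H\times H$, uniformly in $(t,u)$, and $f:H\to\mathbb R$ is Lipschitz. Moreover, $\sigma$ and $\rho$ are bounded, $|b(t,0,0,u)|\le C(1+|u|)$, and $x_0$ is $\frac12$-Hölder continuous.

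**Assumption 2.2.** The functions $l,g$ are Borel and nonnegative, and $l$ is continuous in $u$. There are $c,C>0$ such that, for $z,z'\in H\times H$,

$$
\begin{gathered}
l(t,z,u)\ge c|u|^2,\qquad l(t,0,u)\le C(1+|u|^2),\\
|l(t,z,u)-l(t,z',u)|\le C(1+|z|+|z'|+|u|)|z-z'|,\\
|g(z)-g(z')|\le C(1+|z|+|z'|)|z-z'|.
\end{gathered}
$$

**Assumption 2.3.** The pairs $\sqrt N(\Theta_{ij},\Theta_{ji})$, $i<j$, and the variables $\sqrt N\Theta_{ii}$ are independent and centered. The pairs have covariance $\Gamma=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}$. One of the following holds.

- **(G)** All these variables are Gaussian, and $\sqrt N\Theta_{ii}$ has variance $1+\gamma$.
- **(B)** All these variables are bounded by a constant independent of $N$, and $f$ is bounded.

**Definition 2.4.** A *strategy* consists of a probability space with a filtration $(\mathcal G_t)$, carrying a $(\mathcal G_t)$-Brownian motion $(B,W)$, a $\mathcal G_0$-measurable matrix $\Theta$ with the prior law, a $\mathcal G_0$-measurable random seed $\vartheta$ independent of $\Theta$, and an adapted solution $(x,Y,u)$ of (1.2). We require that $\int_0^T\|u\|_N^2dt<\infty$ almost surely, and that $u$ be progressively measurable for the usual augmentation $(\mathcal F_t)$ of the filtration generated by $(\vartheta,B,Y)$.

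A *control* for the limit problem consists of a filtered probability space, a Brownian motion $(B,I)$ for that filtration, and a progressively measurable $U_{\rm ad}$-valued process $u$ with $\mathbb E\int_0^T|u|^2dt<\infty$.

The values $V_N$ and $V$ are the infima over strategies and controls, respectively. If the matrix $(\sigma,\rho)$ is injective, as in the two examples above, then $(B,Y)$ can be recovered from the states and controls. In that case the controller simply observes the states.

### 2.3 Infinite Dimensional Reformulation

We regard $\phi$ in (1.4) as a deterministic curve in $L^2(\Omega)$. The next lemma will be used both in this space and in $E_N$.

**Lemma 2.5.** *Let $E$ be a Hilbert space and $\phi\in C([0,T];E)$. Set*

$$
K(t)=\int_0^t\phi(s)\otimes\phi(s)\,ds,\qquad\psi[\phi](t)=(1+K(t))^{-1}\phi(t).
$$

*Then $\psi=\psi[\phi]$ is the only continuous solution of $\psi(t)=\phi(t)-\int_0^t\langle\phi(t),\psi(s)\rangle\psi(s)\,ds$, and*

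$$
\|\psi(t)\|\le\|\phi(t)\|,\qquad\int_0^T\langle\psi(s),a\rangle^2ds\le\|a\|^2,\quad a\in E.\tag{2.1}
$$

*If $\|\phi\|,\|\phi'\|\le R$ on $[0,t]$ and $s\le t$, then*

$$
\begin{aligned}
\|\psi[\phi](t)-\psi[\phi'](t)\|&\le\|\phi(t)-\phi'(t)\|+2R^2\int_0^t\|\phi-\phi'\|\,ds',\\
\|\psi(t)-\psi(s)\|&\le\|\phi(t)-\phi(s)\|+R^3(t-s).
\end{aligned}\tag{2.2}
$$

*Proof.* The operator $P=(1+K)^{-1}$ is the unique solution of $\dot P=-(P\phi)\otimes(P\phi)$, $P(0)=1$. Hence $P(t)=1-\int_0^t\psi\otimes\psi\,ds$. This gives the integral equation and, as $0\le P\le1$, also (2.1). Conversely, if $\psi$ solves the integral equation, then $1-\int_0^t\psi\otimes\psi\,ds$ solves the same differential equation, which proves uniqueness. The bounds (2.2) follow from the resolvent identity. ∎

Given a control, let $\mathcal D:L^2(\Omega)\to L^2(0,T)$ be the adjoint of the isometry $k\mapsto\int_0^Tk\,dI$. It is a contraction, and $(\mathcal Da)(s)=\partial_s\mathbb E[aI(s)]$. In particular, $r(t,\cdot)=\mathcal D\phi(t)$ is well defined. For $\chi\in L^2(0,T;L^2(\Omega))$ define an operator on $L^2(\Omega)$ by

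$$
\Lambda[\chi](t)a=\int_0^t\langle\chi(s),a\rangle\,dI(s).
$$

Then

$$
\Lambda[\chi](t)^*a=\int_0^t(\mathcal Da)(s)\chi(s)\,ds,\qquad\|\Lambda[\chi](t)\|_{\rm op}^2\le\int_0^t\|\chi\|^2ds.\tag{2.3}
$$

The last three lines of (1.4) therefore say that $\psi=\psi[\phi]$ and

$$
G(t)=G[\phi](t):=\Lambda[\psi[\phi]](t)^\sharp\,\phi(t).
$$

By (2.1), $\|\Lambda[\psi[\phi]](t)\|_{\rm op}\le1$. Together with (2.2) and (2.3), this gives

$$
\|G[\phi](t)\|\le2\|\phi(t)\|,\qquad\|G[\phi](t)-G[\phi'](t)\|\le C_R\sup_{s\le t}\|\phi(s)-\phi'(s)\|,\tag{2.4}
$$

the second bound for curves bounded by $R$. If $\phi$ is adapted, so is $\psi=\phi-K\psi$. Then $G[\phi]$ is adapted and continuous in $L^2(\Omega)$, and we use a progressively measurable version.

### 2.4 Preliminary Results for the Limit Problem

Let $\mathcal X$ be the set of continuous adapted processes that belong to $C([0,T];L^2(\Omega))$ and equal $x_0$ on $[-d,0]$. Let $\Phi_ux$ be the integrated right-hand side of the first line of (1.4), including the initial value, with $G=G[f(\mathbf x)]$. A solution of (1.4) is a fixed point of $\Phi_u$ in $\mathcal X$.

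**Proposition 2.6.** *If $\mathbb E\int_0^T|u|^2dt\le L$, then (1.4) has a unique solution $x$, and $\sup_t\|x(t)\|\le C_L$. The cost $J(u)$ depends only on the law of $(u,B,I)$. Suppose that $x'\in\mathcal X$ satisfies*

$$
\sup_t\|x'(t)\|\le L,\qquad\sup_t\|x'(t)-\Phi_ux'(t)\|\le\delta.
$$

*Then $\sup_t\|x'(t)-x(t)\|\le C_L\delta$, and (1.3) evaluated along $(x',u)$ differs from $J(u)$ by at most $C_L\delta$.*

*Proof.* By (2.4),

$$
\|\Phi_ux(t)\|^2\le C(1+L)+C\int_0^t\sup_{s'\le s}\|x(s')\|^2ds.
$$

Thus every solution, and every Picard iterate starting from the constant extension of $x_0$, is bounded by $C_L$. For processes with such a bound, (2.4) also yields

$$
\|\Phi_ux(t)-\Phi_ux'(t)\|^2\le C_L\int_0^t\sup_{s'\le s}\|x(s')-x'(s')\|^2ds.
$$

Hence the iterates converge, and their joint laws with $(u,B,I)$ are determined by the law of $(u,B,I)$. Grönwall's inequality gives uniqueness and the bound on $x'-x$. The bound on the costs follows from Assumption 2.2 and the Cauchy–Schwarz inequality. ∎

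We shall use controls of the form

$$
u(t)=\alpha_k\big(\vartheta,(B,I)|_{[0,s_k]}\big),\qquad t\in[s_k,s_{k+1}),\tag{2.5}
$$

where $0=s_0<s_1<\cdots$ is a finite partition of $[0,T]$, the maps $\alpha_k$ are Borel, and $\vartheta$ is uniform on $[0,1]$ and known at time zero. We denote their cost by $J(\alpha)$. Such a control is *simple* if each $\alpha_k$ takes finitely many values and is continuous almost everywhere with respect to the law of its argument.

**Lemma 2.7.** *The value $V$ is the infimum of $J$ over simple controls.*

*Proof.* Suppose that $u_j\to u$ in $L^2(\Omega\times[0,T];U)$, and let $x$ correspond to $u$. By Vitali's theorem, $\sup_t\|x(t)-\Phi_{u_j}x(t)\|\to0$, and the cost along $(x,u_j)$ tends to $J(u)$. Hence $J(u_j)\to J(u)$ by Proposition 2.6.

Approximate $u$ by adapted step processes with finitely many values in $U$, and move each value to an almost nearest point of $U_{\rm ad}$. We may thus assume that $u$ is such a process, on a partition $(s_k)$. The increments of $(B,I)$ after $s_k$ are independent of the past. Therefore the conditional law of $u(s_k)$, given the earlier values and the whole of $(B,I)$, depends on $(B,I)$ only through its restriction to $[0,s_k]$. Sample successively from these laws with independent uniform variables extracted from $\vartheta$. This gives a control (2.5) with the same joint law.

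Finally, on a Polish probability space, every Borel set can be approximated in measure by sets with null boundary. We apply this to the level sets of the $\alpha_k$. ∎

## 3 Filtering Equations

Fix $N$ and a strategy. The state $x$ solves a Lipschitz equation driven by $(B,Y)$, so it is $(\mathcal F_t)$-adapted. Let $\phi(t)=(f(\mathbf x^i(t)))_i\in E_N$, and define $K$ and $\psi$ pathwise by Lemma 2.5. Set

$$
\begin{gathered}
\hat\Theta(t)=\mathbb E[\Theta\mid\mathcal F_t],\qquad\hat G=\hat\Theta\phi,\qquad I(t)=Y(t)-\int_0^t\hat G\,ds,\\
M(t)=\int_0^tdY\otimes\phi,\qquad\Lambda(t)=\int_0^tdI\otimes\psi.
\end{gathered}
$$

We use two classical facts from filtering theory, see [23, Chapters 7 and 8]. They apply after localization at the $(\mathcal F_t)$-stopping times at which $\|\phi\|_N$ reaches a given level. First, $(B,I)$ is an $(\mathcal F_t)$-Brownian motion. Second, the conditional law of $\Theta$ given $\mathcal F_t$ has a density with respect to the prior proportional to

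$$
\exp\Big(\int_0^t\Theta\phi\cdot dY-\frac12\int_0^t|\Theta\phi|^2ds\Big)=\exp\Big(N\operatorname{Tr}(\Theta^*M(t))-\frac N2\operatorname{Tr}(\Theta^*\Theta K(t))\Big).\tag{3.1}
$$

Itô's isometry takes the form

$$
\mathbb E\Big\|\int_0^tdI\otimes\chi\Big\|_2^2=\mathbb E\int_0^t\|\chi\|_N^2\,ds.\tag{3.2}
$$

### 3.1 Preliminary Estimates

With $\inf\emptyset=\infty$, let

$$
\tau_R=\inf\{t\le T:\|x(t)\|_N+\|\phi(t)\|_N+\|I(t)\|_N+\|\Lambda(t)\|_2\ge R\}.
$$

**Proposition 3.1.** *For every $L$ there is $R$ such that, for all $N$ and all strategies,*

$$
\mathbb P\Big(\int_0^T\|u\|_N^2dt\le L,\ \tau_R\le T\Big)\le e^{-N}.
$$

*If $|u^i|\le L$ for all $i$, then $\mathbb E[\mathcal C_N^2]\le C_L$.*

*Proof.* For Euclidean unit vectors $a,a'$, the variable $a\cdot\Theta a'$ is sub-Gaussian with variance proxy $C/N$. A union bound over a $\frac14$-net of the sphere with at most $9^N$ points gives constants $c',s_*>0$ such that

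$$
\mathbb P(\|\Theta\|_{\rm op}>s)\le e^{-c'Ns^2},\qquad s\ge s_*.\tag{3.3}
$$

Let $Z^i=\int\sigma\,dB^i+\int\rho\,dW^i$, with the coefficients evaluated along agent $i$. Grönwall's inequality in (1.2) gives

$$
\sup_t\|x(t)\|_N\le Ce^{C\|\Theta\|_{\rm op}}\Big(1+\int_0^T\|u\|_N\,dt+\sup_t\|Z(t)\|_N\Big).
$$

Together with (3.3) and Lemma A.1, this proves the moment bound. It also shows that, on $\{\int_0^T\|u\|_N^2dt\le L\}$, the process $\|x\|_N+\|\phi\|_N$ stays below some $R_1$ outside an event of probability at most $e^{-N}/2$. Finally,

$$
\|\Lambda(t)\|_2^2=\frac1N\sum_i\Big|\int_0^tN^{-1/2}\psi\,dI^i\Big|^2,\qquad|N^{-1/2}\psi|\le\|\phi\|_N.
$$

The first claim follows by applying Lemma A.1 to $I$, and to $\Lambda$ stopped when $\|\phi\|_N$ reaches $R_1$. ∎

### 3.2 Approximation of the Posterior Mean

**Lemma 3.2.** *Let $\mathcal E=\hat\Theta-(M-\hat\Theta K)^\sharp$. In case (G), $\mathcal E=0$. In case (B), $\mathbb E\|\mathcal E(t)\|_2^2\le C/N$, uniformly in $t$ and in the strategy.*

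*Proof.* The exponent in (3.1) has gradient $N(M-\Theta K)$. In case (G), the covariance operator of $\Theta$ is $A\mapsto A^\sharp/N$, so the claim is Gaussian integration by parts.

In case (B), fix $i<j$ and let $\xi=\sqrt N(\Theta_{ij},\Theta_{ji})$. Given $\mathcal F_t$ and all other entries, the law of $\xi$ is its prior tilted by $\exp(a\cdot\xi-\frac12\xi\cdot\kappa\xi)$. Here $\kappa=\operatorname{diag}(K_{jj},K_{ii})=O(1/N)$, and $a$ is measurable with respect to the conditioning. The tilted mean is

$$
\Gamma a+O(|a|^2+1/N).
$$

For $|a|\le1$ this is Taylor's formula, and for $|a|>1$ it holds because $\xi$ is bounded. Since $M-\Theta K=\int dW\otimes\phi$, we have

$$
\chi:=a-\kappa\xi=\sqrt N\big((M-\Theta K)_{ij},(M-\Theta K)_{ji}\big)=\frac1{\sqrt N}\Big(\int_0^t\phi^jdW^i,\int_0^t\phi^idW^j\Big).
$$

Thus $\mathbb E|\chi|^4\le CN^{-2}$, and the tilted mean equals $\Gamma\chi+O(|\chi|^2+1/N)$. Consequently,

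$$
\sqrt N(\mathcal E_{ij},\mathcal E_{ji})=\mathbb E[\xi-\Gamma\chi\mid\mathcal F_t]
$$

has second moment $O(N^{-2})$. For a diagonal entry, the same argument shows that the tilted mean and the corresponding $\chi$ are both $O(N^{-1/2})$ in $L^2$. Hence $\mathbb E[\mathcal E_{ii}^2]\le CN^{-2}$. Summing over the entries proves the claim. ∎

**Proposition 3.3.** *Let $D(t)=\int_0^t\psi\otimes(K\,dI)$. Almost surely, for $t\le\tau_R\wedge T$,*

$$
\int_0^t\|\hat\Theta-\Lambda^\sharp\|_2^2\,ds\le C_R\int_0^t\big(\|D\|_2^2+\|\mathcal E\|_2^2\big)ds.\tag{3.4}
$$

*Moreover, uniformly in the strategy,*

$$
\mathbb E\int_0^{\tau_R\wedge T}\|\hat G-\Lambda^\sharp\phi\|_N^2\,ds\le C_R/N.\tag{3.5}
$$

*Proof.* The process $K$ is continuously differentiable, and $(1+K)\psi=\phi$. The product rule gives

$$
d(\Lambda+\Lambda^\sharp K)=dI\otimes\phi+\gamma\,dD+\Lambda^\sharp dK,\qquad dM=dI\otimes\phi+\hat\Theta\,dK.
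$$

With $\Delta=\Lambda^\sharp-\hat\Theta$, we get $\Lambda+\Lambda^\sharp K=M+\gamma D+\int\Delta\,dK$. Apply $\sharp$ and subtract $\hat\Theta+(\hat\Theta K)^\sharp=M^\sharp+\mathcal E$. This yields

$$
\Delta+(\Delta K)^\sharp=\Big(\gamma D+\int_0^t\Delta\,dK\Big)^\sharp-\mathcal E.
$$

The maps $\mathcal S:A\mapsto A^\sharp$ and $\mathcal K:A\mapsto AK(t)$ are symmetric and nonnegative for the Hilbert–Schmidt product. Their norms are at most $2$ and $R^2T$. Therefore

$$
(1+\mathcal S\mathcal K)^{-1}=1-\mathcal S^{1/2}(1+\mathcal S^{1/2}\mathcal K\mathcal S^{1/2})^{-1}\mathcal S^{1/2}\mathcal K
$$

has norm at most $1+2R^2T$. It follows that

$$
\|\Delta(t)\|_2^2\le C_R\Big(\|D(t)\|_2^2+\|\mathcal E(t)\|_2^2+\int_0^t\|\Delta\|_2^2\,ds\Big),
$$

and Grönwall's inequality gives (3.4). By Itô's isometry,

$$
\mathbb E\|D(t\wedge\tau_R)\|_2^2=\frac1N\,\mathbb E\int_0^{t\wedge\tau_R}\|\psi\|_N^2\|K\|_2^2\,ds\le\frac{C_R}N.\tag{3.6}
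$$

Combining this with (3.4) and Lemma 3.2, we obtain (3.5). ∎

## 4 Convergence of the Optimal Costs

### 4.1 Lower Bound

**Proposition 4.1.** *There is $C$ such that, for all $N$, all strategies and all $\varepsilon\in(0,\frac12)$, in case (G),*

$$
\mathbb P(\mathcal C_N\le V-\varepsilon)\le\exp\big(C\varepsilon^{-4}\log(1/\varepsilon)-\varepsilon^2N/C\big).
$$

*In case (B), the same holds with the additional term $C/(\varepsilon^2N)$ on the right.*

*Proof.* **Step 1: Conditioning.** On $\{\mathcal C_N\le V\}$ we have $\int_0^T\|u\|_N^2dt\le V/c$. Let $R$ be given by Proposition 3.1 for $L=V/c$. For an integer $q\ge2$, set

$$
\mathfrak A_0=\Big\{\mathcal C_N\le V-\varepsilon,\ \tau_R>T,\ \int_0^T\|\mathcal E\|_2^2\,dt\le1/q\Big\}\in\mathcal F_T.
$$

By Lemma 3.2,

$$
\mathbb P(\mathcal C_N\le V-\varepsilon)\le\mathbb P(\mathfrak A_0)+e^{-N}+Cq/N,\tag{4.1}
$$

and the last term is absent in case (G). We may assume that $\mathbb P(\mathfrak A_0)>0$.

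Let $t_k=kT/q$, and write $\underline t$ for the last grid point not exceeding $t$. The $O(q^2)$ quantities

$$
\bar x(t_k),\qquad\langle\phi(t_k),\psi(t_j)\rangle_N,\qquad\langle\phi(t_k),I(t_j)\rangle_N,\qquad0\le j,k\le q,\tag{4.2}
$$

are bounded on $\mathfrak A_0$. Split $\mathfrak A_0$ into at most $\exp(Cq^2\log q)$ events of $\mathcal F_T$, on each of which every quantity in (4.2) varies by at most $q^{-2}$. Let $\mathfrak A$ be the most likely of these events, and set

$$
\mathbb Q=\mathbb P(\cdot\mid\mathfrak A),\qquad\eta=\Big(\frac1N\log\frac1{\mathbb P(\mathfrak A)}\Big)^{1/2},\qquad\delta=q^{-1/2}+N^{-1/2}+\eta.
$$

We shall prove that $\varepsilon\le C_1\delta$ for a constant $C_1\ge1$. For this purpose we may assume $\eta\le1$. By Lemma A.2, there is a process $\beta=(\beta_B,\beta_I)$ such that $(B',I')=(B,I)-\int\beta\,dt$ is a $\mathbb Q$-Brownian motion and

$$
\mathbb E_{\mathbb Q}\int_0^T\|\beta\|_N^2\,dt\le2\eta^2.
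$$

**Step 2: A randomly chosen agent.** Equip $\Omega'=\Omega\times\{1,\dots,N\}$ with the product of $\mathbb Q$ and the uniform law, and with the filtration generated by $\mathcal F_t$ and the index. We identify a random vector $(a^i)$ with the random variable $(\omega,i)\mapsto a^i(\omega)$. In the rest of the proof, unmarked norms and inner products are those of $L^2(\Omega')$, so that

$$
\langle a,a'\rangle=\mathbb E_{\mathbb Q}\langle a,a'\rangle_N.
$$

On $\Omega'$, the process $(B',I')$ is a Brownian motion in $\mathbb R^{w+1}$, and $u$ is a control for the limit problem. We show that $x$ almost solves the corresponding equation. Note that $\tau_R>T$ holds $\mathbb Q$-almost surely.

Insert $dI=dI'+\beta_I\,dt$ in $D$ and argue as in (3.6). This gives $\mathbb E_{\mathbb Q}\|D(t)\|_2^2\le C\delta^2$. Hence (3.4) implies

$$
\int_0^T\|\hat G-\Lambda^\sharp\phi\|^2dt\le C\delta^2.\tag{4.3}
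$$

In particular, $\int_0^T\|\hat G\|^2dt\le C$. On $\Omega'$,

$$
dx=(b+\rho\hat G+\sigma\beta_B+\rho\beta_I)\,dt+\sigma\,dB'+\rho\,dI',\tag{4.4}
$$

with $b,\sigma$ evaluated at $(t,\mathbf x,\bar{\mathbf x},u)$. The drift is bounded in $L^2(\Omega'\times[0,T])$, so $\|x(t)-x(s)\|^2\le C|t-s|$. By the Hölder continuity of $x_0$ and (2.2),

$$
\|\mathbf x(t)-\mathbf x(\underline t)\|+\|\phi(t)-\phi(\underline t)\|+\|\psi(t)-\psi(\underline t)\|\le C\delta.\tag{4.5}
$$

Since the $\bar x(t_k)$ are almost constant on $\mathfrak A$, we have $\|\bar x(t)-\mathbb E'[x(t)]\|\le C\delta$ for all $t\in[-d,T]$. Integration with respect to $\nu$ gives

$$
\|\bar{\mathbf x}(t)-\mathbb E'[\mathbf x(t)]\|\le C\delta.\tag{4.6}
$$

**Step 3: The process $\psi$.** Let $K'$ and $\psi'$ be associated with $\phi$ by Lemma 2.5 in the space $L^2(\Omega')$. Put $\kappa(s,t)=\langle\phi(s),\psi(t)\rangle_N$. By (4.5) and the choice of $\mathfrak A$, its variance under $\mathbb Q$ is at most $C\delta^2$. The identities $(1+K)\psi=\phi=(1+K')\psi'$ give

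$$
(1+K'(t))(\psi(t)-\psi'(t))=\int_0^t\big(\mathbb E_{\mathbb Q}[\kappa(s,t)]-\kappa(s,t)\big)\phi(s)\,ds.
$$

Since $\|\phi\|_N\le R$ and $K'\ge0$, we conclude that

$$
\|\psi(t)-\psi'(t)\|\le C\delta.\tag{4.7}
$$

**Step 4: The process $G$.** Fix $t\in[t_k,t_{k+1})$. Let $\chi(s)=\psi(\underline s)\mathbf 1_{\{s<t_k\}}$ and $\xi_j=I(t_{j+1})-I(t_j)$. By (4.5), $\int_0^t\|\psi-\chi\|^2ds\le C\delta^2$.

The sum $\sum_{j<k}\xi_j\otimes\psi(t_j)$ can be read in two ways. It is a random operator $\Lambda_k$ on $E_N$, and it is a deterministic operator $\Lambda_k'$ on $L^2(\Omega')$.

For the first, $\Lambda(t)-\Lambda_k=\int_0^tdI\otimes(\psi-\chi)$. Use (3.2) for the integral against $I'$, and $\|\psi-\chi\|_N\le2R$ for the drift. We obtain $\mathbb E_{\mathbb Q}\|\Lambda(t)-\Lambda_k\|_2^2\le C\delta^2$. As $\|\Lambda(t)\|_2$ and $\|\phi(t_k)\|_N$ are at most $R$,

$$
\|\Lambda(t)^\sharp\phi(t)-\Lambda_k^\sharp\phi(t_k)\|\le C\delta.
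$$

Next,

$$
\Lambda_k^\sharp\phi(t_k)=\sum_{j<k}\Big(\langle\psi(t_j),\phi(t_k)\rangle_N\,\xi_j+\gamma\langle\xi_j,\phi(t_k)\rangle_N\,\psi(t_j)\Big).
$$

Replacing the scalar coefficients by their $\mathbb Q$-expectations turns this into $(\Lambda_k')^\sharp\phi(t_k)$. Each coefficient changes by at most $2q^{-2}$, so the total error is at most $C/q$.

Finally, with $\Lambda[\cdot]$ formed from the Brownian motion $I'$,

$$
\Lambda_k'=\Lambda[\chi](t)+\int_0^t\beta_I(s)\otimes\chi(s)\,ds.
$$

By (2.3) and (4.7), $\|\Lambda_k'-\Lambda[\psi'](t)\|_{\rm op}\le C\delta$. Combining the three estimates with (4.5) and $\|\Lambda[\psi'](t)\|_{\rm op}\le1$, we get

$$
\|\Lambda(t)^\sharp\phi(t)-G[\phi](t)\|\le C\delta.\tag{4.8}
$$

**Step 5: Conclusion.** By (4.3), (4.4), (4.6), (4.8) and the bound on $\beta$, we have $\sup_t\|x(t)-\Phi_ux(t)\|\le C\delta$. Proposition 2.6, together with (4.6) for the cost, gives

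$$
V\le J(u)\le\mathbb E_{\mathbb Q}[\mathcal C_N]+C_1\delta\le V-\varepsilon+C_1\delta.
$$

Choose $q=\lceil9C_1^2/\varepsilon^2\rceil$. If $N\ge q$, then $\eta\ge\varepsilon/(3C_1)$, and so

$$
\mathbb P(\mathfrak A_0)\le\exp\big(Cq^2\log q-\varepsilon^2N/(9C_1^2)\big).
$$

The assertion now follows from (4.1). If $N<q$, the asserted bound exceeds one once $C$ is large enough. ∎

### 4.2 Upper Bound

Let $\alpha$ be a control of the form (2.5) with finite moments of all orders. Let $m(t)=\mathbb E[\mathbf x(t)]$, $h$ and $r$ be the deterministic functions that it produces in (1.4). We implement $\alpha$ in the network in two ways, using independent uniform seeds $\vartheta^1,\dots,\vartheta^N$.

In the *centralized implementation*, agent $i$ applies (2.5) to $(\vartheta^i,B^i,I^i)$, where $I$ is the innovation process of Section 3.

In the *decentralized implementation*, agent $i$ applies (2.5) to $(\vartheta^i,B^i,\tilde I^i)$. Here $\tilde I^i=Y^i-\int\tilde G^i\,dt$ is obtained from the linear Volterra equations

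$$
\begin{aligned}
\tilde\psi^i(t)&=\phi^i(t)-\int_0^th(t,s)\tilde\psi^i(s)\,ds,\\
\tilde G^i(t)&=\int_0^th(t,s)\big(dY^i(s)-\tilde G^i(s)\,ds\big)+\gamma\int_0^tr(t,s)\tilde\psi^i(s)\,ds.
\end{aligned}\tag{4.9}
$$

These are uniquely solvable, because

$$
\int_0^t\big(h(t,s)^2+r(t,s)^2\big)ds\le2\,\mathbb E[f(\mathbf x(t))^2]\le C.\tag{4.10}
$$

The decentralized rule does not depend on $N$ and involves only the observations of agent $i$. Both rules define strategies, by solving (1.2) successively on the intervals $[s_k,s_{k+1}]$.

For either strategy, the triples $(\vartheta^i,B^i,I^i)$ are independent and identically distributed. They generate independent copies $(u_\circ^i,x_\circ^i,\phi_\circ^i,\psi_\circ^i,G_\circ^i)$ of the solution of (1.4) with control $\alpha$. Let

$$
\tau=\tau_R\wedge\inf\{t\le T:\|\phi_\circ(t)\|_N\ge R\}.
$$

Put $\delta b^i=b(t,\mathbf x_\circ^i,m,u^i)-b(t,\mathbf x_\circ^i,m,u_\circ^i)$, define $\delta\sigma^i$ and $\delta\rho^i$ likewise, and set

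$$
\mathfrak d(t)=\mathbb E\int_0^{t\wedge\tau}\frac1N\sum_i\Big(|\delta b^i|^2+|\delta\sigma^i|^2+|\delta\rho^i|^2(1+|G_\circ^i|^2)\Big)ds.
$$

**Lemma 4.2.** *Let $y(t)=\sup_{s\le t}\mathbb E[\mathbf 1_{\{s<\tau\}}\|x(s)-x_\circ(s)\|_N^2]$. For both implementations,*

$$
y(t)+\mathbb E\int_0^{t\wedge\tau}\|\hat G-\tilde G\|_N^2\,ds\le C\big(N^{-1}+\mathfrak d(t)\big).
$$

*The constant depends only on the data, on $R$ and on bounds for the moments of the $\alpha_k$.*

*Proof.* By (4.10) and Grönwall's inequality,

$$
|\psi_\circ^i(t)|\le C\sup_{s\le t}|\phi_\circ^i(s)|,\qquad|G_\circ^i(t)|\le\Big|\int_0^th(t,s)\,dI^i(s)\Big|+C\sup_{s\le t}|\phi_\circ^i(s)|.
$$

The Wiener integral is Gaussian with bounded variance. A second application of Grönwall's inequality bounds all moments of $\sup_t|x_\circ^i(t)|$, and hence those of $\psi_\circ^i(t)$ and $G_\circ^i(t)$.

With tensor products taken in $E_N$, let $\Lambda_\circ=\int dI\otimes\psi_\circ$ and

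$$
e_0=\bar{\mathbf x}_\circ-m,\qquad e_1(t)=\Big(1+\int_0^t\phi_\circ\otimes\phi_\circ\,ds\Big)\psi_\circ(t)-\phi_\circ(t),\qquad e_2=\Lambda_\circ^\sharp\phi_\circ-G_\circ.
$$

The $i$-th components of $e_1$ and $e_2$ are the averages over $j$ of

$$
\int_0^t\big(\phi_\circ^j(s)\psi_\circ^j(t)-\mathbb E[\phi_\circ^j(s)\psi_\circ^j(t)]\big)\phi_\circ^i(s)\,ds
\quad\text{and}\quad
\phi_\circ^j(t)\int_0^t\big(\psi_\circ^j\,dI^i+\gamma\psi_\circ^i\,dI^j\big)-G_\circ^i(t),
$$

respectively. Given the $i$-th copy, the terms with $j\ne i$ are independent and centered. For $e_2$, the centering is the definition of $h$ and $r$. All terms have bounded second moments, so

$$
\mathbb E\big[|e_0(t)|^2+\|e_1(t)\|_N^2+\|e_2(t)\|_N^2\big]\le C/N.\tag{4.11}
$$

In $E_N$ we have $\|\psi[\phi_\circ]-\psi_\circ\|_N\le\|e_1\|_N$. Hence (2.2) and (3.2) yield

$$
\mathbb E\Big[\mathbf 1_{\{t<\tau\}}\big(\|\phi-\phi_\circ\|_N^2+\|\psi-\psi_\circ\|_N^2+\|\Lambda-\Lambda_\circ\|_2^2\big)(t)\Big]\le C(y(t)+N^{-1}).
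$$

Now write

$$
\hat G-G_\circ=(\hat G-\Lambda^\sharp\phi)+\Lambda^\sharp(\phi-\phi_\circ)+(\Lambda-\Lambda_\circ)^\sharp\phi_\circ+e_2.
$$

By (3.5) and the definition of $\tau$,

$$
\mathbb E\int_0^{t\wedge\tau}\|\hat G-G_\circ\|_N^2\,ds\le C\Big(N^{-1}+\int_0^ty\,ds\Big).\tag{4.12}
$$

Subtracting the equations for $x$ and $x_\circ$, we find $y(t)\le C(N^{-1}+\mathfrak d(t)+\int_0^ty\,ds)$, which gives the bound on $y$. Finally,

$$
\begin{aligned}
(\tilde\psi-\psi_\circ)(t)&=(\phi-\phi_\circ)(t)-\int_0^th(t,s)(\tilde\psi-\psi_\circ)(s)\,ds,\\
(\tilde G-G_\circ)(t)&=\int_0^th(t,s)(\hat G-\tilde G)(s)\,ds+\gamma\int_0^tr(t,s)(\tilde\psi-\psi_\circ)(s)\,ds.
\end{aligned}
$$

By (4.10) and Grönwall's inequality, we have pathwise

$$
\int_0^t\|\hat G-\tilde G\|_N^2\,ds\le C\int_0^t\big(\|\hat G-G_\circ\|_N^2+\|\phi-\phi_\circ\|_N^2\big)ds.
$$

The remaining bound follows from (4.12). ∎

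**Proposition 4.3.** *Let $\alpha$ be a simple control bounded by $L$. Its centralized implementation satisfies $\mathbb E|\mathcal C_N-J(\alpha)|\le C_LN^{-1/2}$. Its decentralized implementation satisfies $\mathbb E|\mathcal C_N-J(\alpha)|\to0$.*

*Proof.* Use Proposition 3.1, and Chebyshev's inequality for $N^{-1}\sum_i\sup_t|\phi_\circ^i(t)|^2$, to choose $R=R(L)$ with $\mathbb P(\tau\le T)\le C_L/N$. The average cost of the $N$ copies has mean $J(\alpha)$ and variance at most $C_L/N$. On $\{\tau>T\}$ we compare it with $\mathcal C_N$ by Assumption 2.2, Lemma 4.2 and (4.11). On $\{\tau\le T\}$ we use the second moment bounds. This gives

$$
\mathbb E|\mathcal C_N-J(\alpha)|\le C_L\big(N^{-1}+\mathfrak d(T)\big)^{1/2}.
$$

In the centralized case $\mathfrak d=0$.

In the decentralized case we prove $\mathfrak d(s_k)\to0$ by induction, starting from $\mathfrak d(s_0)=0$. Suppose that $\mathfrak d(s_k)\to0$, and choose the index $i$ uniformly at random. Since $\tilde I-I=\int(\hat G-\tilde G)\,dt$, Lemma 4.2 shows that $\sup_{t\le s_k}|\tilde I^i(t)-I^i(t)|\to0$ in probability. The law of $(\vartheta^i,B^i,I^i)$ does not depend on $N$, and $\alpha_k$ is locally constant at almost every point. Hence

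$$
p_N:=\frac1N\sum_i\mathbb P\big(u^i(s_k)\ne u_\circ^i(s_k)\big)\to0.
$$

The moment bounds for the copies give $\mathfrak d(s_{k+1})\le\mathfrak d(s_k)+C_Lp_N^{1/2}\to0$. ∎

### 4.3 The Limit Theorem

**Theorem 4.4.** *Under Assumptions 2.1–2.3,*

$$
\lim_{N\to\infty}V_N=V.
$$

*For all $N\ge2$ we have $V_N\ge V-C(\log N/N)^{1/6}$. If $U_{\rm ad}$ is bounded, then also $V_N\le V+CN^{-1/2}$. Moreover, for every $\varepsilon>0$ there is a simple control whose decentralized implementation satisfies $\mathbb E[\mathcal C_N]\le V_N+\varepsilon$ for all large $N$.*

*Proof.* Since $\mathcal C_N\ge0$,

$$
\mathbb E[\mathcal C_N]\ge V-\varepsilon-V\,\mathbb P(\mathcal C_N\le V-\varepsilon).
$$

Take $\varepsilon=C'(\log N/N)^{1/6}$ with $C'$ large. For large $N$, Proposition 4.1 bounds the probability by $C\varepsilon$, uniformly in the strategy. This proves the lower bound, after enlarging the constant to cover the remaining $N$. The other assertions follow from it, Lemma 2.7 and Proposition 4.3. For bounded $U_{\rm ad}$, note that $C_L$ is the same for all simple controls. ∎

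**Remark 4.5.** Let $\gamma=0$. The equation for $\psi$ gives

$$
h(t,s)+\int_0^sh(t,s')h(s,s')\,ds'=\mathbb E[\phi(t)\phi(s)],\qquad s\le t.
$$

Thus $I+\int G\,dt$ has the law of a Brownian motion plus the integral of an independent centered Gaussian field with covariance $\mathbb E[\phi(t)\phi(s)]$. This is the self-consistent field of [29, 5]. The part of it that the controller predicts has variance

$$
\|G(t)\|^2=\big\langle\phi(t),K(t)(1+K(t))^{-1}\phi(t)\big\rangle,
$$

which increases with $K(t)$. Earlier outputs therefore improve later predictions, so the dual effect survives in the limit.

## 5 The Linear-Quadratic Case

In this section $U_{\rm ad}=U$ is a Euclidean space, $\sigma$ and $\rho$ are constant, $f$ is linear, and

$$
b=\mathsf A\mathbf x+\mathsf Bu,\qquad l=|\mathsf Q\mathbf x|^2+|u|^2,\qquad g=|\mathsf Q_T\mathbf x|^2,
$$

with bounded linear maps $\mathsf A,\mathsf B,\mathsf Q,\mathsf Q_T$ into Euclidean spaces. A *linear controller* $\mathsf K$ for one agent is a rule

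$$
u(t)=\zeta_k+\int_0^{s_k}a_k(s)\,d(B,Y)(s),\qquad t\in[s_k,s_{k+1}).\tag{5.1}
$$

The $a_k$ are deterministic, real and square integrable, and $(\zeta_k)$ is a Gaussian vector independent of the noise. For $z\in\mathbb C$, let $J_z(\mathsf K)$ be the expected cost of this rule in the complex-valued system

$$
dx=(\mathsf A\mathbf x+\mathsf Bu)\,dt+\sigma\,dB+\rho\,dY,\qquad dY=zf(\mathbf x)\,dt+dW,
$$

started from $x_0$. Let $\mu_0$ be the uniform law on the unit circle and $\mu_1$ the semicircle law on $[-2,2]$.

**Theorem 5.1.** *In case (G) with $\gamma\in\{0,1\}$,*

$$
\lim_{N\to\infty}V_N=\inf_{\mathsf K}\int J_z(\mathsf K)\,\mu_\gamma(dz).
$$

*If every agent uses $\mathsf K$, with independent copies of $\zeta$, then $\mathbb E[\mathcal C_N]\to\int J_z(\mathsf K)\,\mu_\gamma(dz)$.*

*Proof.* **Step 1.** Fix $\mathsf K$ and write $X=(x,u)$. Let $X_0$ be the response of one agent to $Y=W$. For a path $X$, let $\mathcal TX$ be the response to the input $dY=f(\mathbf x)\,dt$, with zero initial path, $\zeta=0$ and $B=0$. The map $\mathcal T$ is linear and deterministic, and

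$$
|\mathcal TX(t)|^2\le C\int_0^t\sup_{s'\le s}|X(s')|^2ds.
$$

Thus $X_k=\mathcal T^kX_0$ satisfies $\sup|X_k|\le C^k(k!)^{-1/2}\sup|X_0|$.

The system with gain $z$ has the solution $\sum_kz^kX_k$. The network has the solution $\sum_k\Theta^k(X_k^i)_i$, where the families $(X_k^i)_k$ are independent copies, independent of $\Theta$. Even with an extra weight $2^k$, the norms of the terms in this series sum to at most

$$
Ce^{C\|\Theta\|_{\rm op}^2}\big\|(\sup|X_0^i|)_i\big\|_N.
$$

By (3.3), this is bounded in $L^4$ for large $N$. Hence $\mathcal C_N$ is bounded in $L^2$ for large $N$, and we may pass to the limit term by term.

By orthogonal invariance, $\mathbb E[(\Theta^k)^*\Theta^j]=c_{kj}^N\,\mathrm{Id}$ for scalars $c^N_{kj}$. If $\mathfrak q$ is the bilinear form of the cost, then

$$
\mathbb E[\mathcal C_N]=\sum_{k,j}c_{kj}^N\,\mathbb E[\mathfrak q(X_k,X_j)],\qquad J_z(\mathsf K)=\sum_{k,j}\bar z^kz^j\,\mathbb E[\mathfrak q(X_k,X_j)].
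$$

For $\gamma=1$, Wigner's theorem gives $c_{kj}^N\to\int z^{k+j}d\mu_1$. For $\gamma=0$, the leading terms in Wick's formula are the non-crossing pairings that match each $\Theta^*$ with a $\Theta$, so $c_{kj}^N\to\delta_{kj}$; see [24] for such computations. In both cases $c_{kj}^N\to\int\bar z^kz^jd\mu_\gamma$. This proves the second assertion. By Theorem 4.4, it follows that $V\le\inf_{\mathsf K}\int J_z(\mathsf K)\,d\mu_\gamma$.

**Step 2.** Let $u$ be a simple control. Decompose each $u(s_k)$ into its mean, a Wiener integral of $(B,I)$ over $[0,s_k]$, and a remainder orthogonal to the constants and to all Wiener integrals. Replace the remainders by a centered Gaussian family with the same covariance, known at time zero. We obtain a control $\alpha$ of the form

$$
\alpha_k=\zeta_k+\int_0^{s_k}a_k\,d(B,I).
$$

The replacement extends to an isometry on the closed span of the constants, the Wiener integrals and the remainders. In the present case, $\Phi_u$ involves only linear operations and inner products within this span. The isometry therefore maps Picard iterates to Picard iterates, and $J(\alpha)=J(u)$.

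The decentralized implementation of $\alpha$ is a linear controller $\mathsf K$. To see this, run the rule with $Y^i$ replaced by an independent Brownian motion. All its equations are linear, so $u^i(s_k)$ lies in the closed span of the constants, $\zeta^i$ and the increments of $(B^i,Y^i)$ up to $s_k$. This is a representation (5.1), and it persists for the true input by absolute continuity.

For this strategy $\delta\sigma=\delta\rho=0$, and

$$
\|u(s_k)-u_\circ(s_k)\|_N^2\le C\int_0^{s_k}\|\hat G-\tilde G\|_N^2\,ds.
$$

Lemma 4.2 gives $\mathfrak d(s_{k+1})\le C(N^{-1}+\mathfrak d(s_k))$, so $\mathfrak d(T)\to0$ for every $R$. By Step 1, $\int_0^T\|u\|_N^2dt$ is bounded in probability. Proposition 3.1 and the moment bounds for the copies then show that $\limsup_N\mathbb P(\tau\le T)\to0$ as $R\to\infty$. Comparing costs as in Proposition 4.3, we get $\mathcal C_N\to J(\alpha)$ in probability, and hence in $L^1$. Thus

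$$
\int J_z(\mathsf K)\,d\mu_\gamma=J(\alpha)=J(u).
$$

Lemma 2.7 gives the reverse inequality. ∎

For example, take $dx=(\Theta x+u)\,dt+dW$ with independent Gaussian entries. Its optimal adaptive cost converges to the least cost of one linear controller for the scalar plants $dx=(zx+u)\,dt+dW$, averaged over $|z|=1$.

## 6 Stochastic Maximum Principle

We return to the nonlinear problem (1.3)–(1.4). We show that an optimal control also solves an ordinary control problem, in which nothing depends on the law of the state. The effect of the control on learning appears there as an additional cost. The argument changes the control on an event of small probability. It follows the idea that minimizers of mean-field control problems are equilibria of an associated game, see [8, 19].

**Assumption 6.1.** The set $U_{\rm ad}$ is bounded. The functions $b,\sigma,f,l,g$ are Fréchet differentiable in their $H$-valued arguments, and the derivatives are Lipschitz uniformly in $(t,u)$.

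Let $\mu=dt+\delta_T$ on $[0,T]$. Let $\mathcal P$ be the Hilbert space of all

$$
\pi=(m,h,r)\in L^2\big(\mu;H\times L^2(0,T)\times L^2(0,T)\big)
$$

such that $h(t,\cdot)$ and $r(t,\cdot)$ vanish after $t$. For bounded $\pi\in\mathcal P$ and a control $v$, the *frozen system* consists of the first three lines of (1.4), with the given kernels and with $m(t)$ in place of $\mathbb E[\mathbf x(t)]$. It has a unique solution by Picard iteration, and its moments are bounded as in Lemma 4.2. Let $J(\pi,v)$ be its cost, again with $m$ in place of the mean, and set

$$
F(\pi,v)(t)=\big(\mathbb E[\mathbf x(t)],\ \mathbf 1_{[0,t]}\mathbb E[\phi(t)\psi(\cdot)],\ \mathbf 1_{[0,t]}\mathcal D\phi(t)\big).
$$

Fix a control $u$, and let $\pi$ be the triple that it produces in (1.4). Then $\pi=F(\pi,u)$ and $J(u)=J(\pi,u)$. By Proposition 2.6 and (4.10), $\pi$ is bounded uniformly in $u$.

For $\kappa=(\kappa_m,\kappa_h,\kappa_r)\in\mathcal P$, the variational equation is

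$$
\begin{cases}
dx_1=(b_{\mathbf x}\mathbf x_1+b_{\mathbf y}\kappa_m+\rho G_1)\,dt+(\sigma_{\mathbf x}\mathbf x_1+\sigma_{\mathbf y}\kappa_m)\,dB,\qquad x_1=0\text{ on }[-d,0],\\
G_1(t)=\int_0^t\kappa_h(t,s)\,dI(s)+\gamma\int_0^t\big(r(t,s)\psi_1(s)+\kappa_r(t,s)\psi(s)\big)ds,\\
\psi_1(t)=\phi_1(t)-\int_0^t\big(h(t,s)\psi_1(s)+\kappa_h(t,s)\psi(s)\big)ds,\qquad\phi_1=f_{\mathbf x}\mathbf x_1.
\end{cases}\tag{6.1}
$$

All coefficients are evaluated along the solution for $u$. Define an operator $\mathcal A$ on $\mathcal P$ and an element $a\in\mathcal P$ by

$$
\begin{aligned}
(\mathcal A\kappa)(t)&=\big(\mathbb E[\mathbf x_1(t)],\ \mathbf 1_{[0,t]}\mathbb E[\phi_1(t)\psi(\cdot)+\phi(t)\psi_1(\cdot)],\ \mathbf 1_{[0,t]}\mathcal D\phi_1(t)\big),\\
\langle a,\kappa\rangle_{\mathcal P}&=\mathbb E\Big[\int_0^T(l_{\mathbf x}\mathbf x_1+l_{\mathbf y}\kappa_m)\,dt+g_{\mathbf x}\mathbf x_1(T)+g_{\mathbf y}\kappa_m(T)\Big].
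\end{aligned}
$$

By (4.10) and Grönwall's inequality,

$$
\sup_{s\le t}\|x_1(s)\|^2+\int_0^t\|\psi_1\|^2ds+|(\mathcal A\kappa)(t)|^2\le C\int_0^t|\kappa|^2ds.\tag{6.2}
$$

So $a$ is well defined, and iteration gives $\|\mathcal A^k\|_{\rm op}^2\le C^k/(k-1)!$. The adjoint equation

$$
\lambda=a+\mathcal A^*\lambda\tag{6.3}
$$

therefore has a unique solution $\lambda=(\lambda_m,\lambda_h,\lambda_r)\in\mathcal P$, whose norm is bounded uniformly in $u$. For a control $v$, put $\mathcal L(v)=J(\pi,v)+\langle\lambda,F(\pi,v)\rangle_{\mathcal P}$. In terms of the frozen system with control $v$,

$$
\mathcal L(v)=J(\pi,v)+\mathbb E\int_{[0,T]}\Big(\langle\lambda_m(t),\mathbf x(t)\rangle_H+\phi(t)\int_0^t\big(\lambda_h(t,s)\psi(s)\,ds+\lambda_r(t,s)\,dI(s)\big)\Big)\mu(dt).
$$

**Theorem 6.2.** *Under Assumptions 2.1, 2.2 and 6.1, there is $C$ such that every control $u$ satisfies*

$$
\mathcal L(u)\le\inf_v\mathcal L(v)+C\,(J(u)-V)^{1/2}.
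$$

*In particular, an optimal control minimizes $\mathcal L$ over all controls.*

*Proof.* Let $\pi'=\pi+\kappa$ be bounded, and denote the corresponding frozen solution by a prime. Subtract the two frozen systems for a common control $v$. The Burkholder and Grönwall inequalities give

$$
\sup_{s\le t}\|x'(s)-x(s)\|_{L^4}^2+\int_0^t\|\psi'-\psi\|_{L^4}^2\,ds\le C\int_0^t|\kappa|^2ds.\tag{6.4}
$$

Consequently,

$$
|F(\pi',v)(t)-F(\pi,v)(t)|^2\le C\int_0^t|\kappa|^2ds,\qquad|J(\pi',v)-J(\pi,v)|\le C\sup_t|\kappa(t)|.\tag{6.5}
$$

Now let $v=u$ and $\sup_t|\kappa(t)|=O(\eta)$. The remainders $x'-x-x_1$, $\psi'-\psi-\psi_1$ and $G'-G-G_1$ solve (6.1) with $\kappa=0$ and additional source terms. These are the Taylor remainders of $b,\sigma,f$ and the integrals of $\kappa_h$ and $\kappa_r$ against $\psi'-\psi$. By (6.4), all of them are $O(\eta^2)$ in $L^2(\Omega)$, uniformly in time. Grönwall's inequality gives the same bound for the remainders, so

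$$
F(\pi+\kappa,u)=\pi+\mathcal A\kappa+O(\eta^2),\qquad J(\pi+\kappa,u)=J(u)+\langle a,\kappa\rangle_{\mathcal P}+O(\eta^2).\tag{6.6}
$$

Let $v$ be any control and $\eta\in(0,1)$. Take the disjoint union of the probability spaces of $u$ and $v$, with weights $1-\eta$ and $\eta$, and let the label be known at time zero. This defines a control $u^\eta$, with associated triple $\pi^\eta$. On each of the two parts, its state solves the system frozen at $\pi^\eta$. Hence

$$
\begin{aligned}
\pi^\eta&=(1-\eta)F(\pi^\eta,u)+\eta F(\pi^\eta,v),\\
J(u^\eta)&=(1-\eta)J(\pi^\eta,u)+\eta J(\pi^\eta,v).
\end{aligned}
$$

By (6.5) and Grönwall's inequality, $\kappa=\pi^\eta-\pi$ satisfies $\sup_t|\kappa(t)|\le C\eta$. Then (6.5) and (6.6) yield

$$
\begin{aligned}
\kappa-\mathcal A\kappa&=\eta\big(F(\pi,v)-F(\pi,u)\big)+O(\eta^2),\\
J(u^\eta)-J(u)&=\langle a,\kappa\rangle_{\mathcal P}+\eta\big(J(\pi,v)-J(\pi,u)\big)+O(\eta^2).
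\end{aligned}
$$

By (6.3), $\langle a,\kappa\rangle_{\mathcal P}=\langle\lambda,\kappa-\mathcal A\kappa\rangle_{\mathcal P}$. Therefore

$$
V-J(u)\le J(u^\eta)-J(u)\le\eta\big(\mathcal L(v)-\mathcal L(u)\big)+C\eta^2,
$$

with $C$ independent of $u$ and $v$. If $J(u)=V$, divide by $\eta$ and let $\eta\to0$. Otherwise choose $\eta=\min\{\frac12,(J(u)-V)^{1/2}\}$ and use that $J$ is bounded. ∎

## Appendix A Two Estimates for Brownian Motion

**Lemma A.1.** *Let $(\mathsf W^1,\dots,\mathsf W^N)$ be a standard Brownian motion, split into $N$ blocks. Let $Z^i=\int a^i\,d\mathsf W^i$, where the $a^i$ are progressively measurable matrices of Euclidean norm at most $L$. For $s\ge2L^2T$,*

$$
\mathbb P\Big(\sup_{t\le T}\|Z(t)\|_N^2\ge s\Big)\le\exp\Big(-\frac{sN}{32L^2T}\Big).
$$

*Proof.* Stop $\sum_i|Z^i|^2$ when it reaches $sN$. Its finite variation part is at most $NL^2T\le sN/2$. Its martingale part has quadratic variation at most $4L^2sNT$, and must reach $sN/2$ on the event in question. The exponential martingale inequality gives the bound. ∎

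The next lemma is a case of Föllmer's entropy estimate [17]. We include the short argument, which follows Léonard [22].

**Lemma A.2.** *Let $\mathsf W$ be an $(\mathcal F_t)$-Brownian motion, let $\mathfrak A\in\mathcal F_T$ have positive probability, and set $\mathbb Q=\mathbb P(\cdot\mid\mathfrak A)$. There is a progressively measurable process $\beta$ such that $\mathsf W-\int\beta\,dt$ is a $\mathbb Q$-Brownian motion and*

$$
\mathbb E_{\mathbb Q}\int_0^T|\beta|^2dt\le2\log\frac1{\mathbb P(\mathfrak A)}.
$$

*Proof.* For bounded progressively measurable $a$, Jensen's inequality and the exponential martingale give

$$
\mathbb E_{\mathbb Q}\Big[\int_0^Ta\cdot d\mathsf W-\frac12\int_0^T|a|^2dt\Big]\le\log\frac1{\mathbb P(\mathfrak A)}.
$$

Optimize over multiples of $a$. It follows that $a\mapsto\mathbb E_{\mathbb Q}\int_0^Ta\cdot d\mathsf W$ has squared norm at most $2\log(1/\mathbb P(\mathfrak A))$ on the progressively measurable elements of $L^2(\mathbb Q\otimes dt)$. Let $\beta$ represent this functional. Then $\mathsf W-\int\beta\,dt$ is a continuous $\mathbb Q$-martingale with the covariation of $\mathsf W$, so Lévy's characterization applies. ∎
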